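\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\mathcal H}
\renewcommand{\S}{\mathcal S}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\G}{{\tilde G}}
\newcommand{\N}{{\tilde N}}
\newcommand{\R}{\mathrm R}
\newcommand{\T}{\mathrm T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{summ}[equation]{}

\begin{document}

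\title{A short proof of the Dipper--Gruber theorem\\
on generalized $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dipper and Gruber which locates the
decomposition matrix of a generalized $q$-Schur algebra inside that of a finite
group with split $BN$-pair. The proof rests on adjunction and the Mackey
formula, and it needs no Frobenius hypothesis on the Hecke algebra. For data
given on a proper Levi subgroup, the original argument tacitly assumes a
compatibility between conjugate lattices. We determine the exact condition
under which its isomorphism of endomorphism rings holds, and show that this
condition can fail.
\end{abstract}

\section*{Introduction}

Dipper and James \cite{DJ} showed that $q$-Schur algebras govern the
decomposition numbers of $GL_n(q)$ in non-describing characteristic. Other
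accounts of this case are in \cite{Ta,CPS,BDK,CE}. Dipper and Gruber \cite{DG}
carried the method over to an arbitrary finite group $\G$ with split $BN$-pair.
From a \emph{projective restriction system} on a Levi subgroup $G\le\G$ they
construct a $\G$-lattice $\bX$, a Hecke algebra $\H$ and a $q$-Schur algebra
$\S$. Their main result has two parts. The decomposition matrix of $\End(\bX)$
is a submatrix of that of $\G$ \cite[3.8]{DG}. If $\H$ is integrally quasi
Frobenius, they identify $\End(\bX)$ with $\S$ \cite[3.12]{DG}, and so obtain
the same conclusion for $\S$ \cite[3.13]{DG}.

The identification is the hard part. In \cite{DG} it requires a study of the
modular Harish-Chandra series of the composition factors of the lattices in the
system, a comparison of $\bX$ with two other lattices, and the theory of
quotients of Hom-functors \cite{Di}. Geck \cite{Ge} returned to these
composition factors for the Steinberg module. The later work closest to ours is
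that of Du, Parshall and Scott \cite[5.3]{DPS}, with an appendix by Shalotenko.
It proves the statement on decomposition matrices for the unipotent principal
series, using induced Steinberg lattices.

The aim of this paper is a direct proof for all series. The lattices in question
are sums of modules induced from a family of irreducible lattices, and this
family is closed, up to direct sums, under Harish-Chandra restriction. Two
adjunctions therefore turn any homomorphism between them into a list of scalars,
and the denominators of these scalars can be read off on the cuspidal Levi
subgroup. That is all the identification needs. We use no modular Harish-Chandra
series and no basis, presentation or bilinear form of $\H$. In particular the
Frobenius hypothesis disappears. The tools are familiar: Frobenius reciprocity
and the Mackey formula give the standard basis of the $q$-Schur algebra, and
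Soergel \cite{So} proves full faithfulness of a functor by moving adjoint
functors across a Hom-space. The lattices and the functor $\pi$ below are taken
from \cite{DG}, but no result of that paper is assumed.

One qualification is necessary. We prove \cite[3.8]{DG} for all systems, and the
statements about $\S$ for all systems with $G=\G$. For $G\ne\G$ the isomorphism
in \cite[3.12(iii)]{DG} is false as stated, because $\G$ may conjugate a lattice
of the system to a different lattice with the same character. We show that it
holds precisely when the system is \emph{coherent}, a condition on pairs of
irreducible lattices. Thus we obtain \cite[3.13]{DG} in every case in which the
isomorphism used to deduce it is true. For incoherent systems that corollary is
proved neither here nor in \cite{DG}, and we do not know whether it always
holds.

Section one collects standard facts. Section two contains the integrality
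theorem on which everything rests, and section three the main result. Section
four is not needed for the proof. There we check coherence for the usual systems
in groups of Lie type and construct an incoherent one.

\section{Preliminaries}

Let $\G$ be a finite group with a split $BN$-pair $(\tilde B,\N)$ of
characteristic $p$. Let $\ell\ne p$ be a prime and $(K,\O,k)$ an $\ell$-modular
system, with $\O$ complete, which splits all subgroups of $\G$. Modules are
finitely generated right modules, and maps are written on the left. A
\emph{Levi subgroup} is an $\N$-conjugate of a standard Levi subgroup, and
\emph{conjugate} means conjugate under $\N$ unless we say otherwise. The
\emph{constituents} of a lattice $Z$ are those of the character of
$KZ=K\otimes_\O Z$, and $Z$ is \emph{irreducible} if $KZ$ is.

\begin{summ}\label{hc}
For Levi subgroups $I\le J$ we write $\R_I^J$ and $\T_I^J$ for Harish-Chandra
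induction and restriction. We use the following facts; see \cite[\S70]{CR},
\cite{DF}, and for independence of the parabolic subgroup \cite{DD,HL}.
\begin{enumerate}
\item $\R_I^J$ and $\T_I^J$ are exact $\O$-linear functors on lattices. They are
adjoint on both sides, preserve projectives and commute with extension of
scalars.
\item Up to natural isomorphism they are transitive, compatible with conjugation
and independent of the parabolic subgroup used to define them. In particular
$\R_{I^x}^JZ^x\cong\R_I^JZ$ and $\T_{I^x}^JZ'\cong(\T_I^JZ')^x$ naturally, for
$x\in\N\cap J$.
\item (Mackey formula.) For Levi subgroups $I,I'\le J$ there is a natural
isomorphism
\[
\T_I^J\R_{I'}^JZ\cong\bigoplus_x
\R_{I\cap I'^x}^{I}\T_{I\cap I'^x}^{I'^x}Z^x ,
\]
where $x$ runs through certain double coset representatives in $\N\cap J$.
\item Every irreducible character of $J$ occurs in $\R_I^J\xi$ for some Levi
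subgroup $I\le J$ and some cuspidal irreducible character $\xi$ of $I$. The pair
$(I,\xi)$ is unique up to conjugation by $\N\cap J$. The constituents of
$\R_I^J\xi$ form the \emph{series} $S(J/I,\xi)$.
\end{enumerate}
\end{summ}

\begin{notation}
A \emph{rational map} $f:Z\dashrightarrow Z'$ of $\O J$-lattices is an element
of $K\Hom_{\O J}(Z,Z')=\Hom_{KJ}(KZ,KZ')$. It is \emph{integral} if
$f(Z)\subseteq Z'$. We use the same terms for lattices over other $\O$-orders.
All our functors, adjunctions and natural isomorphisms are $\O$-linear, so they
extend to rational maps. In particular a rational map is integral if and only if
its adjoint is.

We fix a Levi subgroup $L$ and a cuspidal irreducible character $\chi_L$ of $L$.
For a Levi subgroup $J$ let $e_J\in KJ$ be the central idempotent belonging to
the union of the series $S(J/L^x,\chi_L^x)$ with $x\in\N$ and $L^x\le J$. For an
$\O J$-lattice $Z$ put $\pi Z=Ze_J\subseteq KZ$. This is a quotient of $Z$, by
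means of $z\mapsto ze_J$.
\end{notation}

The next two lemmas are known, see \cite[1.24]{DG} and \cite{Di}. We include
their proofs.

\begin{lemma}\label{commute}
The functor $\pi$ commutes with $\R_I^J$ and with $\T_I^J$.
\end{lemma}

\begin{proof}
Let $\psi$ and $\psi'$ be irreducible characters of $I$ and $J$ such that
$\psi'$ occurs in $\R_I^J\psi$. A cuspidal pair for $\psi$ is also one for
$\psi'$, so $\psi$ belongs to $e_I$ if and only if $\psi'$ belongs to $e_J$.
Apply either functor to the exact sequence $0\to Z_0\to Z\to\pi Z\to0$. In the
resulting exact sequence of lattices, the relevant idempotent kills the first
term and is the identity on the last. Hence the last term is $\pi$ of the middle
one.
\end{proof}

\begin{lemma}\label{decmat}
Let $Y$ be a projective $\O\G$-lattice and $E=\End_{\O\G}(\pi Y)$. The kernel of
$Y\to\pi Y$ is stable under all endomorphisms of $Y$ and has no constituent in
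common with $\pi Y$. The decomposition matrix of $E$ is the submatrix of the
decomposition matrix of $\G$ whose rows belong to the constituents of $\pi Y$
and whose columns belong to the simple quotients of $\pi Y$.
\end{lemma}

\begin{proof}
The first assertion holds because the kernel is $\{y\in Y\mid ye_\G=0\}$.

Write $Y=\bigoplus P_i$ with $P_i$ indecomposable of head $D_i$, and consider
those $i$ with $\pi P_i\ne0$. Then $\pi P_i$ has simple head $D_i$. So it is
indecomposable, its isomorphism type determines and is determined by $D_i$, and
its endomorphism ring is local with residue field $\End(D_i)=k$. Thus the
projections $\epsilon_i\in E$ onto the $\pi P_i$ are primitive idempotents, $kE$
is split, and its simple modules correspond to the distinct $D_i$.

The simple $KE$-modules are the spaces $\Hom_{K\G}(K\pi Y,W)$ with $W$ a simple
summand of $K\pi Y$. The decomposition number of $E$ belonging to $W$ and $D_i$
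is
\[
\dim\Hom_{K\G}(K\pi Y,W)\epsilon_i=\dim\Hom_{K\G}(K\pi P_i,W)
=\dim\Hom_{K\G}(KP_i,W).
\]
By Brauer reciprocity this is the multiplicity of $D_i$ in the reduction of $W$.
\end{proof}

\section{Projective restriction systems}

Let $G$ be a Levi subgroup containing $L$, let $N=\N\cap G$, and let $\L_{G,L}$
be the set of Levi subgroups between $L$ and $G$.

\begin{ddef}[{\cite[2.3]{DG}}]\label{prs}
A \emph{projective restriction system} is given by an indecomposable projective
$\O G$-lattice $Y_G$ with the following properties.
\begin{enumerate}
\item The character $\chi_G$ of $X_G=\pi Y_G$ is irreducible and occurs exactly
once in $\R_L^G\chi_L$.
\item For $M\in\L_{G,L}$, the reductions modulo $\ell$ of two different
constituents of $\T_M^G\chi_G$ share no irreducible Brauer character.
\end{enumerate}
For $M\in\L_{G,L}$ let $X_M$ be the largest quotient lattice of $\T_M^GX_G$ with
all constituents in $S(M/L,\chi_L)$. Let $\chi_M$ be its character and $Y_M$ its
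projective cover.
\end{ddef}

In \cite{DG} the lattices $X_L$ and $Y_L$ are named in advance and then
identified with the ones just defined. We fix a system from now on. The lattices
$X_M^x$, with $M\in\L_{G,L}$ and $x\in\N$, will be called its \emph{members},
and we say that $X_M^x$ is a member \emph{on} $M^x$. The following lemma
corresponds to \cite[2.8, 2.13]{DG}.

\begin{lemma}\label{restrict}
Let $M\in\L_{G,L}$.
\begin{enumerate}
\item $\chi_M$ is irreducible and occurs once in $\R_L^M\chi_L$. The lattice
$X_M$ is a direct summand of $\T_M^GX_G$, and $X_M\cong\pi Y_M$.
\item For every Levi subgroup $J\le G$, the lattice $\T_J^GX_G$ is a direct sum
of members with pairwise different characters.
\item Every Harish-Chandra restriction of a member is a direct sum of members.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{hc}(iv) every constituent of $\T_J^G\chi_G$ lies in a series
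$S(J/L^g,\chi_L^g)$ with $g\in N$ and $L^g\le J$. For each such $g$,
\[
\langle\T_J^G\chi_G,\R_{L^g}^J\chi_L^g\rangle
=\langle\chi_G,\R_L^G\chi_L\rangle=1 .
\]
So each of these series contributes exactly one constituent, and it occurs once
in $\T_J^G\chi_G$ and once in $\R_{L^g}^J\chi_L^g$.

Write $\T_M^GY_G=\bigoplus P_i$ with $P_i$ indecomposable projective. Then
$\T_M^GX_G\cong\bigoplus\pi P_i$ by Lemma \ref{commute}. By Brauer reciprocity
the head of $P_i$ occurs in the reduction of every constituent of $P_i$. Hence,
by \ref{prs}(ii), each $\pi P_i$ is zero or irreducible. The one whose character
lies in $S(M/L,\chi_L)$ is $X_M$, and the corresponding $P_i$ is $Y_M$. This
proves (i).

Now let $\psi\in S(J/L^g,\chi_L^g)$ be a constituent of $\T_J^G\chi_G$, and take
$M=J^{g^{-1}}$. By what we have just shown, $\T_J^GX_G\cong(\T_M^GX_G)^g$ is the
direct sum of its isotypic sublattices, and the one affording $\psi$ is $X_M^g$.
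This proves (ii).

Finally $\T_J^MX_M$ is a direct summand of $\T_J^GX_G$ for $J\le M$. So (iii)
follows from (ii) by the Krull--Schmidt theorem and conjugation.
\end{proof}

Let $\A_J$ be the class of $\O J$-lattices isomorphic to finite direct sums of
lattices $\R_I^JX$, where $X$ is a member on a Levi subgroup $I\le J$.

\begin{cor}\label{closed}
Let $Z\in\A_J$ and $I\le J$. Then $\T_I^JZ\in\A_I$. If $I$ is conjugate to $L$,
then $\T_I^JZ$ is a direct sum of conjugates of $X_L$. If $|I|<|L|$, it is zero.
\end{cor}

\begin{proof}
The first assertion follows from the Mackey formula and Lemma
\ref{restrict}(iii). The others hold because every $M\in\L_{G,L}$ contains $L$.
\end{proof}

\begin{ddef}\label{coherent}
A rational map $f$ of $\O J$-lattices is \emph{$L$-integral} if $\T_{L'}^Jf$ is
integral for every conjugate $L'\le J$ of $L$. The system is \emph{coherent} if
every $L$-integral map between two members on the same Levi subgroup is
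integral.
\end{ddef}

Members are irreducible, so this condition concerns only members with the same
character, and for each such pair a one-dimensional space of maps.

\begin{lemma}\label{automatic}
The system is coherent in each of the following cases.
\begin{enumerate}
\item Any two members on the same Levi subgroup with the same character are
isomorphic.
\item $X_G$ is a quotient of $\T_G^\G Z$ for some $\O\G$-lattice $Z$ such that
$\chi_L$ occurs once in $\T_L^\G Z$.
\item $G=\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Schur's lemma a nonzero rational map between members has the form $cu$,
with $c\in K$ and $u$ an isomorphism of lattices. For a suitable conjugate $L'$
of $L$, the map $\T_{L'}^Ju$ is an isomorphism of nonzero lattices. If
$c\,\T_{L'}^Ju$ is integral, then $c\in\O$.

(ii) Each $X_M$ is a quotient of $\T_M^\G Z$, and $\chi_M$ occurs there only
once because it is a constituent of $\R_L^M\chi_L$. By conjugation, each member
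on $J$ is a quotient of $\T_J^\G Z$ whose character occurs there only once. The
character therefore determines the kernel of the quotient map, and (i) applies.

(iii) Take $Z=X_G$ in (ii).
\end{proof}

\begin{thm}\label{integral}
Suppose that the system is coherent, and let $Z,Z'\in\A_J$. Then every
$L$-integral map $f:Z\dashrightarrow Z'$ is integral.
\end{thm}

\begin{proof}
$L$-integrality is preserved by composition with integral maps and, by
transitivity, by Harish-Chandra restriction. So it passes to the components of
$f$ with respect to direct sum decompositions. It also passes from a map
$\R_I^JX\dashrightarrow Z'$ to its adjoint $X\dashrightarrow\T_I^JZ'$, and from
a map $Z\dashrightarrow\R_I^JX'$ to its adjoint $\T_I^JZ\dashrightarrow X'$.
Indeed, these adjoints arise by applying $\T_I^J$ and composing with a unit or
counit. Since $f$ is integral if its components are, or if its adjoint is, we
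may make any of these replacements.

Passing to components, assume that $Z$ is induced from a member $X$ on $I$. Its
adjoint is a map $X\dashrightarrow\T_I^JZ'$, and $\T_I^JZ'\in\A_I$ by Corollary
\ref{closed}. Passing to components again, we have a map
$X\dashrightarrow\R_{I'}^IX'$ with $X'$ a member on $I'\le I$. Its adjoint is a
map $\T_{I'}^IX\dashrightarrow X'$. By Lemma \ref{restrict}(iii) the components
of this last map are $L$-integral maps between members, and these are integral.
\end{proof}

\section{Hecke and Schur algebras}

\begin{notation}
Put $V=\R_L^\G X_L$ and $\H=\End_{\O\G}(V)$, and let $F=\Hom_{\O\G}(V,-)$, a
functor to right $\H$-lattices. For $M\in\L_{G,L}$ the $\chi_M$-component of
$K\R_L^MX_L$ is irreducible. The integral maps among the $K$-multiples of the
projection onto it form a free $\O$-module of rank one. Let $\sigma_M$ be a
generator, regarded as an element of $\H$ by means of $\R_M^\G$. As in \cite{DG}
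we set, with $M$ running through $\L_{G,L}$,
\[
\bX=\bigoplus_M\R_M^\G X_M,\qquad
\bY=\bigoplus_M\R_M^\G Y_M,\qquad
\cT=\bigoplus_M\sigma_M\H .
\]
The \emph{parabolic $q$-Schur algebra} of the system is $\S=\End_\H(\cT)$.
\end{notation}

The next two lemmas hold for every system.

\begin{lemma}\label{tensor}
$F(\R_M^\G X_M)\cong\sigma_M\H$ for all $M\in\L_{G,L}$.
\end{lemma}

\begin{proof}
By Lemma \ref{restrict}, the $\chi_L$-isotypic sublattice of $\T_L^MX_M$ is
$X_L$. Let $\iota$ be its inclusion and $\phi:\R_L^MX_L\to X_M$ the adjoint of
$\iota$.

We claim that every homomorphism $\T_M^\G V\to X_M$ factors through $\phi$. By
the Mackey formula and cuspidality, $\T_M^\G V$ is a direct sum of lattices
$\R_{L^x}^MX_L^x$. Let $h$ be a nonzero homomorphism from such a summand to
$X_M$. By \ref{hc}(iv) and (ii) we may write the summand as $\R_L^MX'$, where
$X'$ is a lattice affording $\chi_L$. The adjoint $X'\to\T_L^MX_M$ of $h$ is
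then $\iota a$ for some $a:X'\to X_L$. So $h=\phi\circ\R_L^Ma$, as claimed.

By adjunction, every homomorphism $V\to\R_M^\G X_M$ factors through
$\R_M^\G\phi$. In other words,
\[
F(\R_M^\G X_M)=(\R_M^\G\phi)\,\H .
\]
Over $K$ the maps $\phi$ and $\sigma_M$ have the same kernel, so
$\sigma_M=\rho\phi$ for an injective rational map $\rho$. Composition with the
injective map $\R_M^\G\rho$ takes $(\R_M^\G\phi)\H$ isomorphically onto
$\sigma_M\H$.
\end{proof}

\begin{lemma}\label{detect}
Let $Z,Z'\in\A_\G$. Then $F$ is a bijection from the rational maps
$Z\dashrightarrow Z'$ to the rational maps $FZ\dashrightarrow FZ'$. For
$f:Z\dashrightarrow Z'$ the following are equivalent: $f$ is $L$-integral;
$\T_L^\G f$ is integral; $Ff$ is integral.
\end{lemma}

\begin{proof}
The first assertion holds because $K\G$ is semisimple and all constituents of
$Z$ and $Z'$ occur in $V$. By \ref{hc}(i) and (ii) we have, for every $x\in\N$,
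\[
F\cong\Hom_{\O L^x}(X_L^x,\T_{L^x}^\G(-)).
\]
So $Ff$ is integral if $\T_L^\G f$ is, and in particular if $f$ is $L$-integral.
Conversely let $Ff$ be integral and let $L'$ be a conjugate of $L$. The same
formula shows that $(\T_{L'}^\G f)\circ j$ is integral for every homomorphism
$j:X_L^x\to\T_{L'}^\G Z$ with $L^x=L'$. By Corollary \ref{closed},
$\T_{L'}^\G Z$ is a direct sum of such lattices $X_L^x$. Hence $\T_{L'}^\G f$ is
integral.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let a projective restriction system on $G\le\G$ be given.
\begin{enumerate}
\item $\pi\bY\cong\bX$. The kernel of $\bY\to\bX$ is stable under
$\End_{\O\G}(\bY)$ and has no constituent in common with $\bX$. The
decomposition matrix of $\End_{\O\G}(\bX)$ is a submatrix of the $\ell$-modular
decomposition matrix of $\G$, with rows indexed by $S(\G/L,\chi_L)$.
\item $F\bX\cong\cT$, and $F$ embeds $\End_{\O\G}(\bX)$ in $\S$ as a suborder of
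full rank.
\item This embedding is an isomorphism if and only if the system is coherent.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{commute} and \ref{restrict}(i) give $\pi\bY\cong\bX$. The lattice
$\bY$ is projective, and $\bX$ has the same constituents as its summand $V$. So
(i) follows from Lemma \ref{decmat}.

Lemma \ref{tensor} gives $F\bX\cong\cT$. Lemma \ref{detect} then identifies $\S$
with the ring of $L$-integral maps $\bX\dashrightarrow\bX$, which proves (ii).
If the system is coherent, this ring is $\End_{\O\G}(\bX)$ by Theorem
\ref{integral}.

Conversely, suppose that every $L$-integral map $\bX\dashrightarrow\bX$ is
integral, and let $f$ be an $L$-integral map between members on $J$. By the
Mackey formula and Corollary \ref{closed}, $\T_L^\G\R_J^\G f$ is a direct sum of
conjugates of maps $\T_{L'}^Jf$ with $L'$ conjugate to $L$. So it is integral,
and $\R_J^\G f$ is $L$-integral by Lemma \ref{detect}. The source and target of
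$\R_J^\G f$ are isomorphic to summands of $\bX$, hence $\R_J^\G f$ is integral.
As a linear map it is a direct sum of copies of $f$, so $f$ is integral.
\end{proof}

Together with Lemma \ref{automatic} this gives:

\begin{cor}\label{maincor}
Suppose that $G=\G$, or more generally that the system is coherent. Then the
decomposition matrix of the parabolic $q$-Schur algebra $\S$ is a submatrix of
the $\ell$-modular decomposition matrix of $\G$.
\end{cor}

\begin{rem}\label{compare}
The functor used in \cite{DG} takes $Z$ to $\Hom(Q,Z)/\Hom(Q,Z)J_\beta$. Here
$Q=\R_L^\G Y_L$, and $J_\beta$ consists of the endomorphisms of $Q$ with image
in the kernel of $\beta:Q\to\pi Q=V$. If $Z=\pi Z$, then every homomorphism
$Q\to Z$ factors through $V$, so on such lattices this functor is $F$. The
embedding in Theorem \ref{main}(ii) is therefore the map which
\cite[3.12(iii)]{DG} asserts to be an isomorphism.
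\end{rem}

\section{Finite groups of Lie type}

We use the standard properties of Lusztig induction and of Gelfand--Graev
characters, see \cite{DM}. In particular a Gelfand--Graev character is
multiplicity free, has one constituent in each rational Lusztig series, and is
afforded by a projective lattice. Its Harish-Chandra restrictions are again
Gelfand--Graev characters.

\begin{summ}
The systems attached in \cite{DG} to regular characters, to general linear
groups, and to unipotent characters of unitary groups at arbitrary odd primes
all have $G=\G$. So Corollary \ref{maincor} applies to them. By Lemma
\ref{automatic}(ii) it also applies whenever $X_G$ is a quotient of
$\T_G^\G\Gamma$ for a Gelfand--Graev lattice $\Gamma$ of $\G$.

For a unitary, symplectic or special orthogonal group $\G$ one also takes
$G=G_0\times G_1$ and $L=G_0\times L_1$, where $G_0$ is the classical factor and
$G_1$ is a general linear group. Here $X_G=X_0\otimes X_1$, with $X_1$ a
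quotient of the Gelfand--Graev lattice of $G_1$. Such a system is coherent too.
Indeed, a member on $J=J_0\times J_1$ is the tensor product of a conjugate of
$X_0$ with an irreducible quotient of the Gelfand--Graev lattice of $J_1$, and
the second factor is determined by its character. So a nonzero rational map
between members has the form $f_0\otimes1$. Its restriction to a suitable
conjugate of $L$ is $f_0$ tensored with the identity of a nonzero lattice, and
this is integral only if $f_0$ is.
\end{summ}

The rest of the section constructs an incoherent system.

\begin{summ}\label{unitary}
Let $\ell=2$, $G_0=GU_9(5)$ and $C=GU_3(5)^3\le G_0$. Choose a character
$\omega$ of order $3$ of $GU_1(5)$, and define linear characters of $G_0$ and
$C$ by
\[
\varepsilon(g)=\omega(\det g),\qquad
\lambda(c_1,c_2,c_3)=\omega(\det c_2)\,\omega(\det c_3)^2 .
\]
Then $\lambda$ corresponds to a semisimple element $s$ of order $3$ in the dual
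group, whose centralizer is the twisted Levi subgroup dual to $C$. Bonnaf\'e and
Rouquier \cite{BR} proved that, when the centralizer of a semisimple
$\ell'$-element lies in a rational Levi subgroup, Lusztig induction comes up to
sign from a Morita equivalence between the sums of blocks attached to that
element. Hence
\[
\Phi:\psi\longmapsto\pm R_C^{G_0}(\lambda\psi)
\]
comes from a Morita equivalence between the sum of the unipotent $2$-blocks of
$C$ and a sum of blocks of $G_0$.

Let $T_0$ be a maximally split torus of $C$. The smallest split Levi subgroup of
$G_0$ containing it is $L_0\cong GU_3(5)\times GL_1(25)^3$, which we may take to
be standard. The restriction of $\lambda$ to $T_0$ is in general position in
$L_0$. So $\xi=\pm R_{T_0}^{L_0}\lambda$ is irreducible and cuspidal, and by
\cite{BR} again it stays irreducible modulo $2$. By transitivity,
\[
\R_{L_0}^{G_0}\xi=\Phi\bigl((1+\St)^{\otimes3}\bigr),
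\]
where $\St$ is the Steinberg character of $GU_3(5)$. Modulo $2$, $\St$ is the
sum of three irreducible Brauer characters
$\varphi_1,\varphi_{20},\varphi_{104}$, indexed by their degrees \cite{JLPW}.
Put $\chi_0=\Phi(\St^{\otimes3})$, and let $D_0$ be the simple $kG_0$-module
corresponding to $\varphi_{20}\otimes\varphi_{104}\otimes\varphi_{104}$. Then:
\begin{enumerate}
\item $\chi_0$ occurs once in $\R_{L_0}^{G_0}\xi$. The module $D_0$ occurs once
in the reduction of $\chi_0$, and not in that of any other character of
$S(G_0/L_0,\xi)$.
\item $\varepsilon\chi_0=\chi_0$, but $\varepsilon\otimes D_0\not\cong D_0$.
\item The constituents of any Harish-Chandra restriction of $\chi_0$ lie in
pairwise different blocks.
\end{enumerate}
Part (i) is read off from the last formula. For (ii), note that
$\varepsilon\lambda$ arises from $\lambda$ by a cyclic permutation of the
factors of $C$, induced by an element of $G_0$. So multiplication by
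$\varepsilon$ corresponds under $\Phi$ to a cyclic permutation of the tensor
factors. For (iii), note that $\chi_0$ is the Gelfand--Graev constituent in the
Lusztig series of $s$. So the constituents of a restriction lie in pairwise
different Lusztig series, labelled by conjugates of $s$. As $s$ has odd order,
they lie in different $2$-blocks by \cite{BM}.
\end{summ}

\begin{summ}\label{group}
Let $\eta$ be a character of order $3$ of $\mathbb F_{25}^\times$ and put
\[
\G=\{(g,h)\in G_0\times GL_3(25)\mid\varepsilon(g)=\eta(\det h)\}.
\]
This group contains $SU_9(5)\times SL_3(25)$ and inherits a split $BN$-pair. Let
$G$ be the Levi subgroup on which $h=\mathrm{diag}(t_1,t_2,t_3)$ is diagonal,
and let $\theta(g,h)=\eta(t_2)\eta(t_3)^2$, a linear character of $G$. The
projection $G\to G_0$ is surjective. Inflation followed by multiplication by
$\theta$ preserves irreducibility and decomposition numbers, and it commutes
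with Harish-Chandra induction and restriction. Let $L\le G$ be the preimage of
$L_0$, and let $\chi_L,\chi_G,D$ arise in this way from $\xi,\chi_0,D_0$. Let
$Y_G$ be the projective $\O G$-lattice with head $D$.
\end{summ}

\begin{thm}\label{example}
The lattice $Y_G$ defines a projective restriction system which is not coherent.
Its Hecke algebra $\H$ is integrally quasi Frobenius, that is, $\H$ has an
associative bilinear form whose Gram determinant is a unit.
\end{thm}

\begin{proof}
We have $\N=N\mathfrak S_3$, where $\mathfrak S_3$ is the group of permutation
matrices in $GL_3(25)$. It normalizes $G$ and $L$. A $3$-cycle $w$ multiplies
$\theta$ by $\eta(\det h)^{\pm1}=\varepsilon(g)^{\pm1}$. So by
\ref{unitary}(ii),
\[
\chi_G^w=\chi_G,\qquad D^w\not\cong D .
\]
In particular $w$ fixes the series of $\chi_G$. A transposition multiplies the
restriction of $\theta$ to the central subgroup $\{(1,h)\in G\mid\det h=1\}$ by
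a character of order $3$. It therefore moves this series out of the block of
$D$. Now \ref{unitary}(i) and Brauer reciprocity give \ref{prs}(i), and
\ref{unitary}(iii) gives \ref{prs}(ii).

The members $X_G$ and $X_G^w$ have the same character and different heads.
Choose a nonzero rational map $f:X_G\dashrightarrow X_G^w$. Since $\chi_L$ is
irreducible modulo $2$, any two full lattices in a module affording it differ by
a scalar. So we can scale $f$ in such a way that $\T_L^Gf$ is an isomorphism
between the summands affording $\chi_L$. By \ref{hc}(ii), $\T_{L^g}^Gf$ is then
an isomorphism between the summands affording $\chi_L^g$, for all $g\in N$. By
Lemma \ref{restrict} and \ref{hc}(iv) this accounts for all summands of the
restrictions to conjugates of $L$. Thus $f$ and $f^{-1}$ are both $L$-integral.
They are not both integral, so the system is not coherent.

Finally, let $P$ be a parabolic subgroup of $\G$ with Levi complement $L$, and
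view $\H$ as the convolution algebra of $P$-biequivariant functions
$\G\to\End_\O(X_L)$. By cuspidality it has a basis with one function supported
on each double coset $PxP$, where $x\in\N$ fixes $(L,\chi_L)$. The nonzero
values of these functions are invertible, because $X_L^x\cong X_L$. Consider the
associative form taking $(a,b)$ to the scalar $(a*b)(1)$. On two basis elements
it vanishes unless their supports are inverse to each other. In that case its
value is a unit times $|PxP|/|P|$, which is a power of $5$. So the Gram
determinant is a unit.
\end{proof}

By Theorem \ref{main}(iii) and Remark \ref{compare}, this system satisfies the
hypotheses of \cite[3.12]{DG} but not part (iii) of its conclusion. The step
which fails is in the proof of \cite[2.35]{DG}. There two members are taken to
have the same projective cover as soon as the projective cover of one maps
nontrivially to the other. The pair $X_G$, $X_G^w$ shows that this need not be
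so.

\end{document}
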